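\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\sym}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\reg}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\pinv}{\pi_*^{\sym_n}}
\newcommand{\Eb}{E^\bullet}
\newcommand{\Fb}{F^\bullet}

\begin{document}

\title[Extension groups of tautological sheaves]{Extension groups of tautological sheaves via the Hilbert--Chow morphism}
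\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krug's formulas for the extension groups of twisted tautological objects on the Hilbert scheme of points on a smooth quasi-projective surface. It uses neither the Bridgeland--King--Reid equivalence nor Haiman's theorems. Their place is taken by a vanishing lemma for semismall crepant resolutions, which follows in a few lines from Grothendieck duality.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective complex surface and let $n\ge 2$. The \textit{Hilbert scheme} $X^{[n]}$ parametrises the subschemes of $X$ of length $n$, and its universal family has two projections
\[X\xleftarrow{\ \pr_X\ }\Xi\xrightarrow{\ \pr_{X^{[n]}}\ }X^{[n]}\,.\]
An object $\Fb\in\D^b(X)$ determines the \textit{tautological object}
\[(\Fb)^{[n]}:=\pr_{X^{[n]}*}L\pr_X^*\Fb\in\D^b(X^{[n]})\,.\]
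Let $\pi\colon X^n\to S^nX=X^n/\sym_n$ be the quotient map and let $\mu\colon X^{[n]}\to S^nX$ be the \textit{Hilbert--Chow morphism}, which sends a subscheme to its cycle. A line bundle $L$ on $X$ determines the \textit{determinant line bundle}
\[\cD_L:=\mu^*L^{(n)}\,,\qquad\text{where}\quad L^{(n)}:=(\pi_*L^{\boxtimes n})^{\sym_n}\,.\]

The cohomology of $F^{[n]}\otimes\cD_L$ was found by Danila \cite{Dan} for line bundles satisfying ampleness conditions, and by Scala \cite{Sca1,Sca2} for all coherent sheaves $F$ and all $L$. Krug \cite{Kru1} then proved that for $\Eb,\Fb\in\D^b(X)$ and $L,M\in\Pic X$ there is a natural isomorphism
\begin{align*}
&\Ext^*\bigl((\Eb)^{[n]}\otimes\cD_L,(\Fb)^{[n]}\otimes\cD_M\bigr)\\
&\qquad\cong\Ext^*(\Eb\otimes L,\Fb\otimes M)\otimes S^{n-1}\Ext^*(L,M)\\
&\qquad\quad\oplus\Ext^*(\Eb\otimes L,M)\otimes\Ext^*(L,\Fb\otimes M)\otimes S^{n-2}\Ext^*(L,M)\,,
\end{align*}
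together with a companion formula for $\Ext^*((\Eb)^{[n]}\otimes\cD_L,\cD_M)$. In this paper we give a simpler proof of both formulas in the same generality (Theorem \ref{main}). The cohomology formula of Danila and Scala comes out of the same argument.

Put $C_F:=\bigoplus_{i=1}^n\pr_i^*F$ on $X^n$. By the K\"unneth formula, the right-hand side above is the $\sym_n$-invariant part of $\Ext^*_{X^n}(C_{\Eb}\otimes L^{\boxtimes n},C_{\Fb}\otimes M^{\boxtimes n})$. The difficulty therefore lies in the passage from $X^{[n]}$ to $X^n$. In \cite{Kru1} this is done with the equivalence $\D^b(X^{[n]})\simeq\D^b_{\sym_n}(X^n)$ of Bridgeland--King--Reid \cite{BKR} and Haiman \cite{Hai}, Scala's resolution of the image of $F^{[n]}$, and two spectral sequences. The simplest earlier proof that we know is Krug's second one \cite{Kru2}. It uses the Fourier--Mukai transform in the opposite direction, which sends $C_F$ directly to $F^{[n]}$. The comparison of the extension groups is then the full faithfulness of that functor, so it still rests on \cite{BKR} and on Haiman's $n!$ theorem (of which Griffeth \cite{Gri} has recently given a new proof using Cherednik algebras). For K3 and abelian surfaces, and without twists, there are also computations on nested Hilbert schemes by Addington \cite{Add} and Meachan \cite{Mea}. They produce the two summands as the outer terms of an exact triangle, which must then be shown to split.

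We work on $S^nX$ instead. The main step is to show directly that
\begin{equation}\label{introlocal}
R\mu_*\sHom(E^{[n]},F^{[n]})\simeq\bigl(\pi_*\sHom(C_E,C_F)\bigr)^{\sym_n}
\end{equation}
for vector bundles $E$ and $F$. In degree zero this comes down to one identity for elementary symmetric polynomials. The sheaf on the right is visibly Cohen--Macaulay. Since $\mu$ is semismall, Grothendieck duality then excludes higher direct images, except possibly in the top degree allowed by the dimension of the fibre. In the top degree the direct image is right exact, and we conclude by using that tautological bundles are generated by their sections locally over $S^nX$.

Apart from textbook results on coherent sheaves, we use three classical facts about $X^{[n]}$: it is a smooth variety, $\mu$ is semismall, and $\mu$ is crepant. The first two also enter the construction of the Bridgeland--King--Reid--Haiman equivalence, and the third reduces to the case of two points. No isospectral or nested Hilbert scheme and no equivariant derived category appears.

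Several ingredients have precedents. Formula \eqref{introlocal} is the counterpart of the main step of \cite{Kru1}. The reduction to vector bundles and the final K\"unneth computation are Krug's, and he also treats degree zero by extending morphisms across the diagonals. The description of $\mu_*F^{[n]}$, which we reprove, is known from \cite{Dan,Sca1}. Deducing vanishing from the Cohen--Macaulay property by duality is familiar from the theory of rational singularities; see \cite{Kov} and \cite[Lemma 3.4]{BaKaRo}, and see \cite{Xu} for Cohen--Macaulay sheaves on symplectic singularities. The closest statement to our Lemma \ref{vanish} that we know is due to Dan and Xiong \cite[Theorem 3.3]{DX}. It concerns small resolutions of isolated singularities and takes the vanishing in the middle degree as a hypothesis. The use of global generation in the top degree goes back, for one-dimensional fibres, to Artin--Verdier \cite{AV} and Van den Bergh \cite{VdB}. Our contribution is to combine these two arguments for semismall maps, and to observe that nothing more is needed for Krug's theorem.

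\section{Notations and conventions}\label{not}

\begin{itemize}
\item Varieties are integral and defined over $\C$. Their points need not be closed. We write $\cong$ for isomorphisms of sheaves, complexes and vector spaces, and $\simeq$ for isomorphisms in a derived category.
\item On a variety $S$ we set $(-)^\vee=\sHom(-,\reg_S)$ and $\DD=R\sHom(-,\reg_S)$. A coherent sheaf $\mathcal F$ is \textit{maximal Cohen--Macaulay} if every non-zero stalk $\mathcal F_s$ has depth $\dim\reg_{S,s}$.
\item Let $\mu\colon Y\to S$ be projective and let $\mathcal F$ be coherent on $Y$. We call $\mathcal F$ \textit{$\mu$-acyclic} if $R^i\mu_*\mathcal F=0$ for all $i>0$. We call it \textit{$\mu$-generated} if $\mu^*\mu_*\mathcal F\to\mathcal F$ is surjective, or equivalently if locally over $S$ it is a quotient of some $\reg_Y^{\oplus m}$.
\item For a $\sym_n$-equivariant coherent sheaf $P$ on $X^n$ we set $\pinv P:=(\pi_*P)^{\sym_n}$. Averaging over $\sym_n$ makes this a direct summand of $\pi_*P$, and the functor $\pinv$ is exact. The group acts on $L^{\boxtimes n}$ by permuting the factors and on $C_F$ by permuting the summands.
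\item For a graded vector space $H$, the symmetric power $S^kH$ is identified with the invariants of $H^{\otimes k}$, where $\sym_k$ acts with the Koszul sign rule.
\end{itemize}

\section{Preliminary lemmas}

\subsection{Semismall crepant resolutions}

\begin{defin}
A \textit{semismall crepant resolution} is a projective birational morphism $\mu\colon Y\to S$ from a smooth variety to a normal Gorenstein variety such that $\omega_Y\cong\mu^*\omega_S$ and
\[2\dim\mu^{-1}(s)\le\dim\reg_{S,s}\qquad\text{for every point }s\in S\,.\]
\end{defin}

Fix such a morphism for this subsection. We use the following standard results.
\begin{enumerate}
\item[(a)] (Formal functions, \cite[III.11.2]{Har2}.) If $\mathcal F$ is coherent on $Y$, then $(R^i\mu_*\mathcal F)_s=0$ for $i>\dim\mu^{-1}(s)$.
\item[(b)] (Grauert--Riemenschneider, \cite[Corollary 2.68]{KM}.) The sheaf $\omega_Y$ is $\mu$-acyclic. Since it is trivial locally over $S$, the sheaf $\reg_Y$ is $\mu$-acyclic too.
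\item[(c)] (Grothendieck duality, \cite[III.11.1]{Har1}.) For a vector bundle $V$ on $Y$ we have $\DD R\mu_*V\simeq R\mu_*(V^\vee\otimes\omega_Y\otimes\mu^*\omega_S^{-1})\simeq R\mu_*(V^\vee)$.
\item[(d)] (\cite[Theorem 3.3.10]{BH}.) Let $A$ be a Gorenstein local ring of dimension $d$ and let $N\ne0$ be a finitely generated Cohen--Macaulay $A$-module of dimension $e$. Then $\Ext^k_A(N,A)\ne0$ if and only if $k=d-e$. We need only the cases $e=d$ and $e=0$.
\end{enumerate}

\begin{lemma}\label{vanish}
Let $V$ be a vector bundle on $Y$ such that $\mu_*V$ is maximal Cohen--Macaulay. Assume that, locally over $S$, the bundle $V$ is a quotient of a $\mu$-acyclic coherent sheaf. Then $V$ and $V^\vee$ are $\mu$-acyclic.
\end{lemma}

\begin{proof}
Consider the exact triangle $\mu_*V\to R\mu_*V\to T$ with $T=\tau_{\ge1}R\mu_*V$. By (c) and (d), its dual is an exact triangle
\begin{equation}\label{triangle}
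\DD T\to R\mu_*(V^\vee)\to(\mu_*V)^\vee
\end{equation}
whose last term is a sheaf in degree zero. So both assertions follow once we know that $T\simeq0$.

Suppose otherwise. Let $s$ be the generic point of an irreducible component of the support of $T$, and choose $i\ge1$ with $(R^i\mu_*V)_s\ne0$. Put $A=\reg_{S,s}$, $d=\dim A$ and $r=\dim\mu^{-1}(s)$. Over a neighbourhood of $s$ there is an exact sequence $0\to\mathcal K\to\mathcal G\to V\to0$ with $\mathcal G$ coherent and $\mu$-acyclic. It gives $R^i\mu_*V\cong R^{i+1}\mu_*\mathcal K$, so $i<r$ by (a). Since $d\ge 2r$, we get
\[d-i>r\ge2\,.\]
By the choice of $s$, all cohomology modules of $T_s$ have finite length. By (d), on such modules $\Ext^k_A(-,A)$ vanishes for $k\neq d$. This gives the first isomorphism in
\[\Ext^d_A\bigl((R^i\mu_*V)_s,A\bigr)\cong\mathcal H^{d-i}(\DD T)_s\cong\bigl(R^{d-i}\mu_*(V^\vee)\bigr)_s\,,\]
and the second comes from \eqref{triangle}, as $d-i\ge2$. The left-hand side is non-zero by (d). The right-hand side is zero by (a), as $d-i>r$. This is a contradiction.
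\end{proof}

\begin{prop}\label{hom}
Let $V$ and $W$ be $\mu$-generated vector bundles on $Y$.
\begin{enumerate}
\item The natural map $\mu_*\sHom(V,W)\to\sHom(\mu_*V,\mu_*W)$ is an isomorphism.
\item If $\mu_*V$ and $\mu_*\sHom(V,W)$ are maximal Cohen--Macaulay, then $\sHom(V,W)$ is $\mu$-acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
The surjection $\mu^*\mu_*V\to V$ has torsion kernel because $\mu$ is birational. As $W$ is torsion free, we get
\[\mu_*\sHom(V,W)\cong\mu_*\sHom(\mu^*\mu_*V,W)\cong\sHom(\mu_*V,\mu_*W)\,,\]
which is (1). For (2) we apply Lemma \ref{vanish} twice. Locally over $S$, both $V$ and $W$ are quotients of some $\reg_Y^{\oplus m}$, which is $\mu$-acyclic by (b). The lemma for $V$ shows that $V^\vee$ is $\mu$-acyclic. Now $\sHom(V,W)\cong V^\vee\otimes W$ is, locally over $S$, a quotient of $(V^\vee)^{\oplus m}$. So the lemma applies to it as well.
\end{proof}

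\subsection{Invariants of equivariant bundles}

Let $\iota\colon S^\circ\hookrightarrow S^nX$ be the open set of cycles consisting of $n$ distinct points, and put $X^n_\circ=\pi^{-1}(S^\circ)$. The map $X^n_\circ\to S^\circ$ is an \'etale Galois cover with group $\sym_n$. By descent, $\pinv$ and $\pi^*$ are inverse equivalences between equivariant vector bundles on $X^n_\circ$ and vector bundles on $S^\circ$.

\begin{lemma}\label{inv}
Let $P$ and $Q$ be $\sym_n$-equivariant vector bundles on $X^n$.
\begin{enumerate}
\item The sheaf $\pinv P$ is maximal Cohen--Macaulay.
\item The restriction map $\pinv P\to\iota_*\iota^*\pinv P$ is an isomorphism.
\item The natural map $\pinv\sHom(P,Q)\to\sHom(\pinv P,\pinv Q)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi$ is finite and surjective, a system of parameters at $s\in S^nX$ is also one at every point of $\pi^{-1}(s)$. As $X^n$ is smooth, it is a regular sequence on $(\pi_*P)_s$, and hence on the direct summand $(\pinv P)_s$. This proves (1).

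The complement of $X^n_\circ$ has codimension two, so local sections of $P$ extend uniquely across it. This proves (2).

The map in (3) is an isomorphism over $S^\circ$ by descent. Its source and target are both unchanged by $\iota_*\iota^*$. For the source this is (2) for $\sHom(P,Q)$, and for the target it follows from (2) for $Q$ and adjunction.
\end{proof}

\section{Image of tautological bundles under the Hilbert--Chow morphism}

\subsection{The Hilbert scheme of points on a surface}

We need the following classical facts.

\begin{theorem}\label{classical}\leavevmode
\begin{enumerate}
\item \textup{(Fogarty \cite{Fog}.)} The scheme $X^{[n]}$ is a smooth variety of dimension $2n$. The morphism $\mu$ is projective, and it is an isomorphism over $S^\circ$.
\item \textup{(Brian\c con \cite{Bri}; see \cite{EL} for a short proof.)} The fibre of $\mu$ over a cycle supported at exactly $k$ points has dimension $n-k$.
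\item \textup{(Beauville \cite{Bea}; see \cite[Chapter 7]{BK}.)} The normal variety $S^nX$ is Gorenstein, and $\omega_{X^{[n]}}\cong\mu^*\omega_{S^nX}$.
\end{enumerate}
\end{theorem}

Let $s\in S^nX$ be any point, and suppose that a general closed point of $\overline{\{s\}}$ is a cycle supported at $k$ points. Then $\dim\overline{\{s\}}\le2k$, so $\dim\reg_{S^nX,s}\ge2(n-k)=2\dim\mu^{-1}(s)$. Thus $\mu$ is a semismall crepant resolution.

Any finite set of closed points of $X$ lies in an affine open subset $U$, which we may choose so that a given line bundle $L$ is trivial on it. The affine open sets $S^nU$ therefore cover $S^nX$, and their preimages under $\pi$ and $\mu$ are $U^n$ and $U^{[n]}$. On these charts $L^{\boxtimes n}$ is equivariantly trivial. Hence $L^{(n)}$ is a line bundle and $\pi^*L^{(n)}\cong L^{\boxtimes n}$.

\subsection{Description of $\mu_*F^{[n]}$}

Let $F$ be a vector bundle on $X$. Since $\Xi$ is finite and flat over $X^{[n]}$, the sheaf $F^{[n]}$ is a vector bundle, with fibre $\Gamma(\xi,F|_\xi)$ at a subscheme $\xi$.

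\begin{prop}\label{push}
For every vector bundle $F$ and every line bundle $L$ on $X$, the bundles $\cD_L$ and $F^{[n]}\otimes\cD_L$ are $\mu$-generated, and there are natural isomorphisms
\[\mu_*\cD_L\cong\pinv L^{\boxtimes n}\,,\qquad\mu_*(F^{[n]}\otimes\cD_L)\cong\pinv(C_F\otimes L^{\boxtimes n})\,.\]
\end{prop}

\begin{proof}
Both $\cD_L$ and $L^{\boxtimes n}$ are pull-backs of the line bundle $L^{(n)}$. By the projection formula we may thus assume $L=\reg_X$. The first isomorphism then says $\mu_*\reg_{X^{[n]}}\cong\reg_{S^nX}$, which holds because $S^nX$ is normal.

The pull-back of $\Xi$ along $X^n_\circ\to S^\circ\cong\mu^{-1}(S^\circ)$ is the disjoint union of the graphs of $\pr_1,\dots,\pr_n$. So the pull-back of $F^{[n]}$ is the equivariant bundle $C_F|_{X^n_\circ}$. Descent and Lemma \ref{inv}(2) give a map, natural in $F$,
\[\alpha\colon\mu_*F^{[n]}\to\iota_*\iota^*\mu_*F^{[n]}\cong\iota_*\iota^*\pinv C_F\cong\pinv C_F\,.\]
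It is injective, since a section of a vector bundle on a variety is determined by its restriction to a dense open set.

It remains to see that $F^{[n]}$ is $\mu$-generated and that $\alpha$ is surjective. Both claims are local on $S^nX$, so let $X=\Spec B$ and $N=\Gamma(X,F)$. Every $t\in N$ pulls back to $\Xi$ and so defines a section $t^{[n]}$ of $F^{[n]}$. These sections generate $F^{[n]}$, because $N\to\Gamma(\xi,F|_\xi)$ is surjective for every $\xi$.

Projection to the first summand of $C_F$ is an isomorphism of $(B^{\otimes n})^{\sym_n}$-modules
\[\Gamma(X^n,C_F)^{\sym_n}\cong N\otimes(B^{\otimes(n-1)})^{\sym_{n-1}}\,.\]
It sends $\alpha(t^{[n]})=(\pr_1^*t,\dots,\pr_n^*t)$ to $t\otimes1$. By polarisation, the right-hand side is spanned by the elements $t\otimes b^{\otimes(n-1)}$ with $t\in N$ and $b\in B$. Put $b_i=\pr_i^*b$, and let $e_k\in(B^{\otimes n})^{\sym_n}$ be the $k$-th elementary symmetric polynomial in $b_1,\dots,b_n$. Comparing the coefficients of $z^{n-1}$ in the identity of power series $\prod_{i=2}^n(1+b_iz)=(1+b_1z)^{-1}\sum_k e_kz^k$ gives
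\[t\otimes b^{\otimes(n-1)}=\sum_{k=0}^{n-1}(-1)^k\,e_{n-1-k}\cdot(b^kt\otimes1)\,.\]
Every term on the right lies in the image of $\alpha$. Hence $\alpha$ is surjective.
\end{proof}

\section{Extension groups of twisted tautological objects}

\subsection{From the Hilbert scheme to the cartesian product}

For $\Fb\in\D^b(X)$ and $L\in\Pic X$, we call each of
\[\bigl(\cD_L\,,\,L^{\boxtimes n}\bigr)\qquad\text{and}\qquad\bigl((\Fb)^{[n]}\otimes\cD_L\,,\,C_{\Fb}\otimes L^{\boxtimes n}\bigr)\]
a \textit{tautological pair}. Since $X$ is smooth and quasi-projective, $\D^b(X)$ is obtained from the homotopy category of bounded complexes of vector bundles by inverting the quasi-isomorphisms. We may therefore take $\Fb$ to be such a complex, and it suffices to check naturality for maps of such complexes. Both members of a tautological pair are then bounded complexes of vector bundles, formed term by term.

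\begin{prop}\label{compare}
For tautological pairs $(V^\bullet,P^\bullet)$ and $(W^\bullet,Q^\bullet)$ there are natural isomorphisms
\begin{align*}
R\mu_*R\sHom(V^\bullet,W^\bullet)&\simeq\pinv\sHom^\bullet(P^\bullet,Q^\bullet)\,,\\
\Ext^*_{X^{[n]}}(V^\bullet,W^\bullet)&\cong\Ext^*_{X^n}(P^\bullet,Q^\bullet)^{\sym_n}\,.
\end{align*}
\end{prop}

\begin{proof}
All the terms $V^p$ and $W^q$ are $\mu$-generated by Proposition \ref{push}. Proposition \ref{hom}(1), Proposition \ref{push} and Lemma \ref{inv}(3), in this order, give
\begin{equation}\label{chain}
\begin{aligned}
\mu_*\sHom(V^p,W^q)&\cong\sHom(\mu_*V^p,\mu_*W^q)\\
&\cong\sHom(\pinv P^p,\pinv Q^q)\cong\pinv\sHom(P^p,Q^q)\,.
\end{aligned}
\end{equation}
This sheaf and $\mu_*V^p\cong\pinv P^p$ are maximal Cohen--Macaulay by Lemma \ref{inv}(1). So $\sHom(V^p,W^q)$ is $\mu$-acyclic by Proposition \ref{hom}(2), and $R\mu_*$ of the bounded complex $\sHom^\bullet(V^\bullet,W^\bullet)$ is computed term by term. The isomorphisms \eqref{chain} are natural in the vector bundles on $X$, so they commute with the differentials. Therefore
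\[R\mu_*R\sHom(V^\bullet,W^\bullet)\simeq\mu_*\sHom^\bullet(V^\bullet,W^\bullet)\cong\pinv\sHom^\bullet(P^\bullet,Q^\bullet)\,.\]
The second assertion follows by taking hypercohomology on $S^nX$, because $\pi$ is finite and taking invariants commutes with cohomology.
\end{proof}

\subsection{Global Ext-groups}

\begin{theorem}[Krug \cite{Kru1}]\label{main}
Let $X$ be a smooth quasi-projective surface over $\C$ and let $n\ge2$. For all $\Eb,\Fb\in\D^b(X)$ and $L,M\in\Pic X$ there are natural isomorphisms of graded vector spaces
\begin{align*}
&\Ext^*\bigl((\Eb)^{[n]}\otimes\cD_L,(\Fb)^{[n]}\otimes\cD_M\bigr)\\
&\qquad\cong\Ext^*(\Eb\otimes L,\Fb\otimes M)\otimes S^{n-1}\Ext^*(L,M)\\
&\qquad\quad\oplus\Ext^*(\Eb\otimes L,M)\otimes\Ext^*(L,\Fb\otimes M)\otimes S^{n-2}\Ext^*(L,M)
\end{align*}
and
\begin{align*}
\Ext^*\bigl((\Eb)^{[n]}\otimes\cD_L,\cD_M\bigr)&\cong\Ext^*(\Eb\otimes L,M)\otimes S^{n-1}\Ext^*(L,M)\,,\\
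\Ext^*\bigl(\cD_L,(\Fb)^{[n]}\otimes\cD_M\bigr)&\cong\Ext^*(L,\Fb\otimes M)\otimes S^{n-1}\Ext^*(L,M)\,,\\
\Ext^*(\cD_L,\cD_M)&\cong S^n\Ext^*(L,M)\,.
\end{align*}
\end{theorem}

\begin{proof}
Put $H=\Ext^*(L,M)$. By Proposition \ref{compare}, the first group is the space of $\sym_n$-invariants of
\[\bigoplus_{i,j=1}^nH_{ij}\,,\qquad H_{ij}:=\Ext^*_{X^n}\bigl(\pr_i^*\Eb\otimes L^{\boxtimes n},\pr_j^*\Fb\otimes M^{\boxtimes n}\bigr)\,.\]
A permutation $\sigma$ maps $H_{ij}$ to $H_{\sigma(i)\sigma(j)}$. An invariant element is thus the same as one component for each orbit of indices, invariant under the stabiliser of its index. There are two orbits. They are represented by $(1,1)$ and $(1,2)$, with stabilisers $\sym_{n-1}$ and $\sym_{n-2}$. So the invariants are $H_{11}^{\sym_{n-1}}\oplus H_{12}^{\sym_{n-2}}$. The K\"unneth formula, which does not require properness, gives
\begin{align*}
H_{11}&\cong\Ext^*(\Eb\otimes L,\Fb\otimes M)\otimes H^{\otimes(n-1)}\,,\\
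H_{12}&\cong\Ext^*(\Eb\otimes L,M)\otimes\Ext^*(L,\Fb\otimes M)\otimes H^{\otimes(n-2)}\,.
\end{align*}
The stabilisers act by permuting the copies of $H$ with the Koszul signs. This proves the first formula.

In the second and third formula the summands are indexed by the single orbit $\{1,\dots,n\}$. The summand of index $1$ has stabiliser $\sym_{n-1}$, and it is $\Ext^*(\Eb\otimes L,M)\otimes H^{\otimes(n-1)}$ and $\Ext^*(L,\Fb\otimes M)\otimes H^{\otimes(n-1)}$, respectively. In the last formula we take the $\sym_n$-invariants of $H^{\otimes n}$.
\end{proof}

\begin{remark}
The isomorphisms \eqref{chain} involve no choices and commute with restriction to $S^nU$ for $U\subset X$ open. So, besides being natural in $\Eb$, $\Fb$, $L$ and $M$, the formulas are compatible with automorphisms of $X$ and with open immersions.
\end{remark}

\begin{remark}
The theorem includes the tautological sheaves $\pr_{X^{[n]}*}\pr_X^*F$ of arbitrary coherent sheaves $F$, because $\pr_X\colon\Xi\to X$ is flat. Indeed, $\Xi$ is finite and flat over $X^{[n]}$, hence Cohen--Macaulay of pure dimension $2n$. By Theorem \ref{classical}(2), the closed fibres of $\pr_X$ have dimension $\max_{1\le k\le n}\bigl(2(k-1)+n-k\bigr)=2n-2$. As $X$ is a smooth surface, flatness follows from \cite[Theorem 23.1]{Mat}.
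\end{remark}

\subsection{Yoneda products}

Each of the three isomorphisms in \eqref{chain} respects the composition of local homomorphisms. For bounded complexes of vector bundles, the Yoneda product is the cup product on the hypercohomology of the complexes $\sHom^\bullet$, followed by composition; see \cite[Section 10.1]{HL}. Cup products are compatible with pull-back along $\mu$ and $\pi$. Hence the isomorphisms of Proposition \ref{compare} take the Yoneda products on $X^{[n]}$ to those on $X^n$. The latter are the products that are written out explicitly in the last section of \cite{Kru1}.

\end{document}
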